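\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\Zh}{\widehat{\mathbf Z}}
\newcommand{\Qb}{\overline{\mathbf Q}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\HP}{\mathcal H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[\'Etale homotopy types of K3 surfaces]
{\'Etale homotopy types of K3 surfaces -- An anabelian problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two K3 surfaces over a number field acquire the same \'etale
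homotopy type over a finite extension. In the absence of extra Hodge
endomorphisms, this happens exactly when they are geometrically derived
equivalent.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

We fix an embedding $\Qb\subset\C$ and regard every number field $k$ as a
subfield of $\Qb$, with absolute Galois group $G_k$. For a smooth variety $V$
over $k$ we write $\overline V=V_{\Qb}$, and we denote by $V_\et$ the \'etale
homotopy type of $V$ [AM], viewed as a profinite space. It maps to
$(\Spec k)_\et=BG_k$, and the fibre is the profinite completion of $V(\C)$.
Equivalences $V_\et\simeq W_\et$ are understood to be over $BG_k$.

Tamagawa [Ta] and Mochizuki [Mz] proved that a hyperbolic curve over $k$ can be
recovered from its fundamental group together with the map to $G_k$. Schmidt and
Stix [SS] proposed to replace the fundamental group by $V_\et$ in higher
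dimension. They showed that $V_\et\simeq W_\et$ implies $V\simeq W$ for smooth
geometrically connected varieties which embed into products of hyperbolic
curves. A Hodge-theoretic version has recently been proposed by Wang [Wa].

Abelian varieties behave differently. Their \'etale homotopy type is given by
the adelic Tate module, and non-isomorphic abelian varieties can have isomorphic
Tate modules (see [Za2]).

K3 surfaces are a natural test of what the passage to $V_\et$ gains. They are
simply connected, so the fundamental group says nothing about them. But a
complex K3 surface is determined by its cohomology ring with the Hodge structure
[PS], and $X_\et$ remembers the same ring with the Galois action. This leads to
the following case of the problem of Schmidt and Stix, which we have not seen
singled out in print.

\medskip\noindent
{\bf Problem.} Let $X$ and $Y$ be K3 surfaces over a number field. Does
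$X_\et\simeq Y_\et$ imply $\overline X\simeq\overline Y$? If not, which surfaces
$\overline Y$ occur for a given $\overline X$?
\medskip

Comparing the Galois actions on cohomology is a matter of lattice theory, given
known cases of the Mumford--Tate conjecture. The difficulty is that $X_\et$
encodes a coherent action of $G_k$ on a space. An isomorphism of Galois modules
meets an obstruction in the second Galois cohomology of a module of positive
rank, and such a class need not die in any finite extension.

We need some notation to state the answer. Let $X$ and $Y$ be K3 surfaces over
$\Qb$. Call them {\it homotopy partners} if they have models over some number
field with equivalent \'etale homotopy types. Set
$$
\HP(X):=\{\,Y\mid Y\text{ is a homotopy partner of }X\,\}/\text{isom}.
$$
Let $NS(X)$, $\rho(X)$ and $T(X)$ be the N\'eron--Severi lattice, the Picard
number and the transcendental lattice of $X(\C)$. Let $FM(X)$ be the set of
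isomorphism classes of Fourier--Mukai (FM) partners of $X_\C$, that is, of
complex K3 surfaces derived equivalent to $X_\C$. By Mukai and Orlov
([Mu], [Or]), these are the K3 surfaces whose transcendental lattice is Hodge
isometric to $T(X)$. They are moduli spaces of stable sheaves on $X$, hence
defined over $\Qb$, and they are finite in number [BrM, Proposition 5.3].

A {\it similitude} of lattices over $\Z_\ell$ or $\Zh$ is a linear bijection
which multiplies the bilinear form by a unit. We call $T(X)$ and $T(Y)$
{\it locally similar} if, for every prime $\ell$, the module
$\Hom_\Hdg(T(X),T(Y))\otimes\Z_\ell$ contains a similitude
$T(X)\otimes\Z_\ell\to T(Y)\otimes\Z_\ell$.

\begin{theorem}{\bf (Main Theorem)}
Let $X$ be a K3 surface over $\Qb$, and put $\mathcal O=\End_\Hdg(T(X))$.
\begin{enumerate}
\item A K3 surface $Y$ over $\Qb$ is a homotopy partner of $X$ if and only if
$T(Y)$ is locally similar to $T(X)$. In particular $FM(X)\subset\HP(X)$.
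\item The set $\HP(X)$ is finite. If $\mathcal O=\Z$, then $\HP(X)=FM(X)$.
If $\rho(X)=20$, then $|\HP(X)|=|\Pic\mathcal O|$.
\item For every $N\ge2$ there are a number field $k$ and K3 surfaces
$X_1,\dots,X_N$ over $k$ with equivalent \'etale homotopy types, such that the
lattices $NS(\overline X_i)$ have rank $2$ and are pairwise non-isometric.
One can arrange that $\Aut(\overline X_1)$ is finite and that
$\Aut(\overline X_i)$ is infinite for $i\ge2$.
\end{enumerate}
\end{theorem}

Assertion 1 answers the second question of the Problem. Assertion 2 says that,
for a K3 surface without real or complex multiplication, the \'etale homotopy
type and the derived category forget the same information. Assertion 3 answers
the first question in the negative: the homotopy type does not even detect
whether the automorphism group is finite. The three assertions are the subjects
of Sections 1, 2 and 3.

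The main step is to show that the obstruction mentioned above is a torsion
class. We deduce this from the relation of Beauville and Voisin for the small
diagonal [BV]. The closest earlier argument is due to Voisin [Vo], who used that
relation to split the rational direct image of a family of K3 surfaces
compatibly with cup product, over a Zariski open set of the base.
Proposition 1.3 is an arithmetic form of her result. To go from cup products to
the whole homotopy type we need a fact about spaces of self-maps of a K3
manifold. It is proved in the Appendix, starting from a rational computation of
the kind made by Berglund and Madsen [BeM]. Section 3 uses the lattices with
many classes in their genus from [Og] and [HLOY].

\section{Galois lattices and homotopy types}

This section is devoted to assertion 1. Most of the work goes into the
following:

\begin{theorem}
Let $X$ and $Y$ be K3 surfaces over a number field $k$. Suppose that there is a
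$G_k$-equivariant similitude $H^2(\overline X,\Zh)\to H^2(\overline Y,\Zh)$.
Then $(X_{k'})_\et\simeq(Y_{k'})_\et$ for some finite extension $k'$ of $k$.
\end{theorem}

We shall enlarge $k$ several times without changing notation, and we write
$G=G_k$. From the start we take $k$ totally imaginary, so that $G$ has
cohomological dimension $2$ [Se, II.4.4].

Let us recall the formalism. A profinite space is a pro-object in the
$\infty$-category of $\pi$-finite spaces. A profinite space $Z$ over $BG$ is the
same as a pro-object $(F_i)$ of \'etale sheaves of spaces on $\Spec k$ which are
truncated and have $\pi$-finite stalk ([Lu, Appendix E]; see also [Qu]). We
write $\overline Z$ for its fibre. For a K3 surface $X$, the fibre of $X_\et$ is
$\overline X_\et$ [HHW]. It is the profinite completion of $X(\C)$, and its
homotopy groups are $\pi_n(X(\C))\otimes\Zh$ [AM]. Truncating the $F_i$ gives
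the Postnikov tower $(Z_n)$ of $Z$ over $BG$, and $Z=\lim Z_n$.

Let $f:X\to\Spec k$ be the structure map. The sheaf $f_*f^*F_i$ has stalk
$\Map(X(\C),\overline F_i)$, which is $\pi$-finite because $X(\C)$ is a finite
complex. Therefore
$$
M(X,Z):=(f_*f^*F_i)
$$
is a profinite space over $BG$, functorial in $Z$. Its fibre is
$\Map(X(\C),\overline Z)$, and its sections are the maps $X_\et\to Z$ over $BG$.

Call a profinite $G$-module $A$ {\it admissible} if its underlying group is the
completion of a finitely generated abelian group. Cohomology with coefficients
in $A$ means the continuous cohomology of the system $(A/n!A)$ in the sense of
[Ja]. These are the groups in which Postnikov invariants and obstructions lie.
Since $G$ has cohomological dimension $2$, the transition maps between the
groups $H^2(G,A/n!A)$ are surjective. The Milnor sequence then gives
\begin{equation}
H^i(G,A)=0\qquad(i\ge3).
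\end{equation}
Suppose that $\overline Z$ is the completion of a simply connected space of
finite type whose homology is free and lies in even degrees. By (1.1), the
Leray spectral sequence gives a functorial exact sequence
\begin{equation}
0\to H^2(G,H^2(\overline Z,A))\to H^4(Z,A)\to H^4(\overline Z,A).
\end{equation}

\begin{lemma}
Let $A$ be admissible and let $c\in H^2(G,A)$. If the image of $c$ in
$H^2(G,A/\tors)$ is torsion, then $c$ vanishes on an open subgroup of $G$.
\end{lemma}

\begin{proof}
Put $A'=A/\tors$. A class in $H^2(G,A')$ killed by $m$ is the Bockstein of a
class in $H^1(G,A'/mA')$. A class of positive degree with finite coefficients
vanishes on an open subgroup. Hence, after shrinking $G$, the class $c$ comes
from $H^2(G,A_\tors)$. As $A_\tors$ is finite, we conclude by shrinking $G$ once
more.
\end{proof}

Put $H_X=H^2(\overline X,\Zh(2))$. Poincar\'e duality identifies this
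$G$-module with $\pi_2(\overline X_\et)$. The K\"unneth component of the
diagonal in $H^2\otimes H^2$ can be read in two ways. It is the identity in
$H^2(\overline X,H_X)=\End(H_X)$, and it is a $G$-homomorphism
$$
\alpha_X:\Zh(2)\to H_X\otimes H_X .
$$
The image of $\alpha_X$ is spanned by the symmetric tensor inverse to the
intersection form of $H_X$.

Every K3 surface over $\Qb$ contains a rational curve. After enlarging $k$, we
choose a point $o\in X(k)$ on such a curve. It has a class
$[o]\in H^4(X,\Zh(2))$.

\begin{proposition}
There is a class $\iota_X\in H^2(X,H_X)$ which restricts to the identity on
$\overline X$ and for which
$$
\iota_X\cup\iota_X-\alpha_{X*}[o]\ \in\ H^4(X,H_X\otimes H_X)
$$
is torsion.
\end{proposition}

\begin{proof}
We work with the inverse system $\Lambda=(\Z/n!)$. Put $C=Rf_*\Lambda$ and
$R=R^2f_*\Lambda$. The unit and the class of $o$ define a morphism
$\Lambda\oplus\Lambda(-2)[-4]\to C$, which is an isomorphism on cohomology in
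degrees $0$ and $4$. Its cone is $R[-2]$. Let $e:C\to R[-2]$ be the map to the
cone. By proper base change along the first projection we get
$$
e_*:H^i(X\times X,\Lambda(j))=H^i(X,C(j))\to H^{i-2}(X,R(j)).
$$
By construction $e_*(1)=0$ and $e_*[X\times o]=0$. Define
$\iota_X=e_*[\Delta]$. Its restriction to $\overline X$ is the identity.

In the same way, the K\"unneth formula for the last two factors gives
$$
(e\otimes e)_*:H^8(X^3,\Lambda(4))\to H^4(X,H_X\otimes H_X).
$$
For classes $a,b$ on $X\times X$, this map sends $a_{12}\cup b_{13}$ to
$e_*a\cup e_*b$. Here subscripts denote pull-back from the indicated factors.

By [BV, Proposition 3.2], the relation
\begin{equation}
\Delta_{12}\Delta_{13}=\Delta_{12}o_3+\Delta_{13}o_2+\Delta_{23}o_1
-o_1o_2-o_1o_3-o_2o_3
\end{equation}
holds in $CH^4(X_\C^3)\otimes\Q$. The kernel of $CH^4(X^3)\to CH^4(X_\C^3)$ is
torsion. So a non-zero integral multiple of (1.3) holds in $CH^4(X^3)$, and
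hence in continuous \'etale cohomology [Ja].

Apply $(e\otimes e)_*$. The left side becomes $\iota_X\cup\iota_X$. On the
right, every term except $\Delta_{23}o_1$ has the form $a_{12}b_{13}$, where
$a$ or $b$ is $1$ or $[X\times o]$. These terms go to zero. The term
$\Delta_{23}o_1$ goes to the product of $[o]$ with the image of $[\Delta]$ in
$H^0(k,R\otimes R(2))$. This product is $\alpha_{X*}[o]$.
\end{proof}

\noindent{\it Proof of Theorem 1.1.}
Twisting the given similitude, we obtain a $G$-isomorphism
$\varphi:H_X\to H_Y$ such that $(\varphi\otimes\varphi)\alpha_X$ is a unit
multiple of $\alpha_Y$. Choose $\iota_X$ and $\iota_Y$ as in Proposition 1.3.
Let $Y_n$ be the Postnikov sections of $Y_\et$ over $BG$. Put $H=H_Y$ and
$A=\pi_3(\overline Y_\et)$.

\smallskip
{\it Step 1. After enlarging $k$, there is a map $X_\et\to Y_3$ over $BG$ which
induces $\varphi$ on $\pi_2$.}

The class $\iota_Y$ identifies $Y_2$ with the twisted Eilenberg--MacLane space
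$K(H,2)$ over $BG$. The tautological class $\iota\in H^2(Y_2,H)$ then pulls
back to $\iota_Y$. Let $\kappa\in H^4(Y_2,A)$ be the Postnikov invariant of
$Y_3\to Y_2$. It pulls back to zero on $Y$.

The fourth homology of the fibre $\overline Y_2$ is the module
$\Gamma(H)\subset H\otimes H$ of symmetric tensors. On this fibre,
$\iota\cup\iota$ restricts to the inclusion of $\Gamma(H)$, and $\kappa$
restricts to a $G$-homomorphism $p:\Gamma(H)\to A$. The fundamental class of
$\overline Y$ maps to a generator of the image of $\alpha_Y$, so
$p\alpha_Y=0$. Define $s:H\otimes H\to\Gamma(H)$ by
$s(x\otimes y)=x\otimes y+y\otimes x$, and put
$$
\theta=(ps)_*(\iota\cup\iota)\in H^4(Y_2,A).
$$
The class $2\kappa-\theta$ vanishes on $\overline Y_2$. Its pull-back to $Y$ is
torsion, by Proposition 1.3 and because $ps\alpha_Y=0$. The map $Y_\et\to Y_2$
induces an isomorphism on the left-hand terms of (1.2). Hence $2\kappa-\theta$
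is torsion.

Let $g:X_\et\to Y_2$ be the map classified by $\varphi_*\iota_X$. Then
$$
g^*\theta=\bigl(ps(\varphi\otimes\varphi)\bigr)_*(\iota_X\cup\iota_X).
$$
This is torsion by Proposition 1.3, since
$ps(\varphi\otimes\varphi)\alpha_X=0$. Thus $g^*\kappa$ is torsion. Its
restriction to $\overline X$ is $p(\varphi\otimes\varphi)\alpha_X=0$. By (1.2)
it is a torsion element of $H^2(G,H^2(\overline X,A))$. By Lemma 1.2 it
vanishes after enlarging $k$, and then $g$ lifts to $Y_3$.

\smallskip
{\it Step 2. After enlarging $k$, there is a map $X_\et\to Y_\et$ over $BG$
which induces $\varphi$ on $\pi_2$.}

Consider $M(X,Y_\et)\to M(X,Y_3)$. By Proposition A.1(1), the components of the
fibre of $M(X,Y_\et)$ which induce $\varphi$ form a finite non-empty set. This
set is $G$-stable, so we may assume that $G$ fixes one of its elements. That
element defines a subspace $M\subset M(X,Y_\et)$ over $BG$ with connected fibre.
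The fibre of $M(X,Y_3)$ has only one component which induces $\varphi$. Let $M'$
be the corresponding subspace. We have a map $M\to M'$, and $M'$ has a section
by Step 1.

Put $K=Y(\C)$. A point of $\overline M$ is an equivalence
$\overline X_\et\simeq\widehat K$. We use it to identify the map
$\pi_1(\overline M)\to\pi_1(\overline{M'})$ with the homomorphism of abelian
groups $j:\widehat\pi\to\widehat{\pi'}$ of Proposition A.1(2). An element
$\sigma\in G$ acts on $\overline M$ by $u\mapsto\sigma_Y u\sigma_X^{-1}$, where
$\sigma_X$ and $\sigma_Y$ are self-equivalences of $\widehat K$. These are
homotopic, because $\sigma$ preserves the component of the identity. So $\sigma$
acts on $\widehat\pi$ and $\widehat{\pi'}$ by conjugation with $\sigma_Y$. In
particular the homomorphism $r$ of Proposition A.1(2) is $G$-equivariant.

The first Postnikov section of $M$ is a gerbe over $BG$, with class
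$c\in H^2(G,\widehat\pi)$. The corresponding class for $M'$ is $j_*c$. It is
zero because $M'$ has a section. Applying $r$, we see that the image of $c$ in
$H^2(G,\widehat\pi/\tors)$ is torsion. By Lemma 1.2 we may assume that $c=0$, so
that the gerbe has a section. The obstructions to lifting this section through
the Postnikov tower of $M$ lie in $H^{n+1}(G,\pi_n(\overline M))$ for $n\ge2$.
These groups vanish by (1.1). Hence $M$ has a section.

\smallskip
The resulting map $X_\et\to Y_\et$ is an equivalence on fibres by
Proposition A.1(1). Therefore it is an equivalence. \qed

\medskip
To translate Theorem 1.1 into Hodge theory we use the following known result.

\begin{theorem}
Let $X$ and $Y$ be K3 surfaces over a number field. There is an open subgroup
$G_0$ of its Galois group such that, for every open subgroup $G\subset G_0$ and
every prime $\ell$,
$$
\Hom_G\bigl(H^2(\overline X,\Q_\ell),H^2(\overline Y,\Q_\ell)\bigr)
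=\Hom_\Hdg\bigl(H^2(X(\C),\Q),H^2(Y(\C),\Q)\bigr)\otimes\Q_\ell .
$$
\end{theorem}

Indeed, K3 surfaces have abelian motives and satisfy the Mumford--Tate
conjecture (see [An]). Hodge classes on $X\times Y$ are therefore absolute Hodge
[De], which gives the inclusion $\supset$ with $G_0$ independent of $\ell$. The
other inclusion follows from Commelin's theorem [Co] that the Mumford--Tate
conjecture passes from two abelian motives to their sum.

\medskip\noindent{\it Proof of assertion 1.}
An equivalence $X_\et\simeq Y_\et$ of models induces an equivariant isomorphism
between the cohomology rings of the fibres. On $H^4$ it is multiplication by a
unit, so on $H^2$ it is a similitude. By Theorem 1.4, its $\ell$-component and
the inverse of that component are $\Q_\ell$-combinations of Hodge homomorphisms.
These respect transcendental lattices. Since $\Hom_\Hdg(T(X),T(Y))$ is saturated
in $\Hom(T(X),T(Y))$, it follows that $T(X)$ and $T(Y)$ are locally similar.

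Conversely, suppose that we are given similitudes
$t_\ell\in\Hom_\Hdg(T(X),T(Y))\otimes\Z_\ell$, with factors
$c_\ell\in\Z_\ell^\times$. Over $\Z_\ell$ the K3 lattice is isometric to
$U^{\oplus11}$, where $U$ is the hyperbolic plane. Its isometry class does not
change when the form is multiplied by $c_\ell$. Witt's theorem over local rings
[Kn, \S4] states that an isometry between primitive sublattices of an even
unimodular $\Z_\ell$-lattice extends to the whole lattice. Hence $t_\ell$
extends to a similitude
$$
\psi_\ell:H^2(X(\C),\Z_\ell)\to H^2(Y(\C),\Z_\ell).
$$
It maps $NS(X)\otimes\Z_\ell$ onto $NS(Y)\otimes\Z_\ell$, so it is a
$\Q_\ell$-combination of Hodge homomorphisms. By Theorem 1.4, the product
$\prod_\ell\psi_\ell$ is equivariant for an open subgroup of the Galois group.
Now Theorem 1.1 shows that $Y\in\HP(X)$. \qed

\medskip\noindent
{\bf Remark.} We make no claim about equivalence over the original field $k$.
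Also, (1.1) is essential in Step 2. Over finitely generated fields of positive
transcendence degree there are further obstructions, and we do not know whether
Theorem 1.1 holds there.

\section{Homotopy partners and FM partners}

We turn to assertion 2. The Hodge structure $V=T(X)\otimes\Q$ is irreducible,
and $E=\mathcal O\otimes\Q$ is a totally real field or a CM field [Za1]. The
self-adjoint elements of $E$ form its maximal totally real subfield $E_0$.

Let $Y\in\HP(X)$. By assertion 1 there is a non-zero Hodge homomorphism
$T(Y)\to V$. We use it to regard $T(Y)$ as a lattice in $V$. Local similarity
gives
$$
T(Y)\otimes\Z_\ell=a_\ell\,(T(X)\otimes\Z_\ell),\qquad
a_\ell\in(E\otimes\Q_\ell)^\times ,
$$
where we may take $a_\ell=1$ for almost all $\ell$. Up to multiplication by
$E^\times$, the subgroup $T(Y)\subset V$ depends only on the class of the
id\`ele $(a_\ell)$ in the finite group $\Pic\mathcal O$. We may therefore assume
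that it is one of finitely many $\mathcal O$-stable lattices $L$.

Fix $L$. The intersection form of $Y$ is $(x,y)\mapsto(bx,y)_X$ for some
$b\in E_0^\times$. It is integral on $L$, so $b$ lies in a fractional ideal
which depends only on $L$. Local similarity also gives
$|\det T(Y)|=|\det T(X)|$, and this fixes the absolute value of the norm of $b$.
So $b$ lies in finitely many classes modulo the units of $E_0$. Replacing $b$ by
$u^2b$, with $u\in\mathcal O^\times\cap E_0$, does not change the Hodge isometry
class. The elements $u^2$ form a subgroup of finite index in the units of $E_0$.
Thus $T(Y)$ lies in finitely many Hodge isometry classes. Each of these belongs
to finitely many K3 surfaces [BrM, Proposition 5.3], so $\HP(X)$ is finite.

Suppose that $\mathcal O=\Z$. Then we can take $L=T(X)$, and the condition on
determinants gives $b=\pm1$. Both forms are positive on the pair
$(\omega,\overline\omega)$, where $\omega$ spans $V^{2,0}$, so $b=1$. Hence
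$T(Y)$ is Hodge isometric to $T(X)$, and $\HP(X)=FM(X)$.

Suppose finally that $\rho(X)=20$. By [SI], K3 surfaces of Picard number $20$
are defined over $\Qb$ and correspond bijectively to oriented positive definite
even lattices of rank $2$. Such a lattice is given by an imaginary quadratic
order $\mathcal O\subset\C$, an integer $m\ge1$ and the class of an invertible
ideal $\mathfrak a$. Namely,
$$
T=\mathfrak a,\qquad (x,x)=2m\,\frac{N(x)}{N(\mathfrak a)} ,
$$
and then $\End_\Hdg(T)=\mathcal O$. The integer $m$ is the greatest common
divisor of the values $(x,x)/2$, and
$\det T=m^2|\operatorname{disc}\mathcal O|$. So locally similar lattices have
the same $m$ and the same $\mathcal O$. Conversely, for two ideals $\mathfrak a$
and $\mathfrak b$ with the same $m$ and $\mathcal O$, we have
$\Hom_\Hdg(\mathfrak a,\mathfrak b)=\mathfrak b\mathfrak a^{-1}$. A generator of
$\mathfrak b\mathfrak a^{-1}\otimes\Z_\ell$ over $\mathcal O\otimes\Z_\ell$ is a
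similitude. By assertion 1, $\HP(X)$ is in bijection with $\Pic\mathcal O$.
\qed

\medskip\noindent
{\bf Remark.} If the rank $22-\rho(X)$ of $T(X)$ is an odd prime, then
$\mathcal O=\Z$. Indeed, $E$ has odd degree, so it is totally real. Then $\omega$
and $\overline\omega$ lie in the same eigenspace of $E$, which forces
$\dim_EV\ge2$ and hence $E=\Q$. Moreover $FM(X)=\{X\}$ when $\rho(X)\ge12$ [Mu].
So the first question of the Problem has an affirmative answer for all K3
surfaces of Picard number $15$, $17$ or $19$. In Picard number $20$, on the
other hand, $\HP(X)$ is larger than $FM(X)$ as soon as $\Pic\mathcal O\ne0$.

\section{K3 surfaces with many homotopy partners}

It remains to prove assertion 3. We need the following result of Oguiso [Og]; a
proof is also given in [HLOY, Theorem 3.1].

\begin{theorem}
For every $N$ there is an even hyperbolic lattice of rank $2$ with square-free
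determinant whose genus contains at least $N$ isometry classes.
\end{theorem}

Apply this with $2N$ in place of $N$, and let $-D$ be the determinant. Then
$D>1$ is square-free and $D\equiv1\pmod4$. The lattice
$$
S_1=\begin{pmatrix}-2&1\\ 1&(D-1)/2\end{pmatrix}
$$
is even and has determinant $-D$. By a theorem of Gauss, all genera of binary
forms of discriminant $D$ contain the same number of proper classes. An isometry
class splits into at most two proper classes. So the genus of $S_1$ contains
pairwise non-isometric lattices $S_1,\dots,S_N$.

None of the $S_i$ has a non-zero isotropic vector, since $D$ is not a square.
Only $S_1$ represents $-2$. To see this, complete a vector $v$ of square $-2$ to
a basis $v,w$. The product $(v,w)$ is odd, and we can make it equal to $1$ by
adding a multiple of $v$ to $w$. The Gram matrix is then that of $S_1$.

There is a complex projective K3 surface with N\'eron--Severi lattice $S_1$
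[Mo, Corollary 2.9]. Spread it out to a smooth projective family over a variety
defined over $\Qb$. By [MP], some fibre $X_1$ over a $\Qb$-point has the same
Picard number as the geometric generic fibre, and the specialization map on
N\'eron--Severi groups is injective with torsion-free cokernel. Thus
$NS(X_1)\simeq S_1$.

As in [Og] and [HLOY, \S3], we now keep the Hodge lattice $T(X_1)$ and change
its orthogonal complement. The discriminant form of $S_i$ is that of $S_1$, so
it is opposite to that of $T(X_1)$. By [Ni], the lattice $S_i\oplus T(X_1)$ has
an even unimodular overlattice in which both summands are primitive. This
overlattice has signature $(3,19)$, so it is the K3 lattice. Surjectivity of the
period map gives a K3 surface $X_i$ with $NS(X_i)\simeq S_i$ and with $T(X_i)$
Hodge isometric to $T(X_1)$. It is projective because $S_i$ is hyperbolic.

Thus $X_i\in FM(X_1)$, and $X_i\in\HP(X_1)$ by assertion 1. Over a sufficiently
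large number field, all $N$ surfaces have models with equivalent \'etale
homotopy types. Finally, a projective K3 surface of Picard number $2$ has finite
automorphism group if and only if its N\'eron--Severi lattice represents $-2$ or
has a non-zero isotropic vector [PS, \S7]. This holds for $X_1$ and for no other
$X_i$. \qed

\appendix
\section{}

Here we prove the topological statement used in Section 1. Let $K$ be the
manifold underlying a complex K3 surface and let $H=H_2(K,\Z)$. Write $K_n$ for
the Postnikov sections of $K$, and denote profinite completion by a hat. Put
$$
\pi=\pi_1\bigl(\Map(K,K),\mathrm{id}\bigr),\qquad
\pi'=\pi_1\bigl(\Map(K,K_3),\mathrm{can}\bigr),
$$
and let $j:\pi\to\pi'$ be the natural map. Since $K$ is a finite complex,
completing the target of these mapping spaces completes their homotopy groups in
positive degrees (see [BK, Chapter V]).

\begin{proposition}
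\begin{enumerate}
\item Let $\varphi$ be a similitude of $\widehat H$. The homotopy classes of
maps $K\to\widehat K$ which induce $\varphi$ on $\pi_2$ form a finite non-empty
set, and each of them gives a self-equivalence of $\widehat K$. Exactly one
homotopy class of maps $K\to\widehat K_3$ induces $\varphi$.
\item The groups $\pi$ and $\pi'$ are finitely generated abelian. There are an
integer $m\ge1$ and a homomorphism $r:\widehat{\pi'}\to\widehat\pi/\tors$ such
that $rj$ is $m$ times the projection, and such that $r$ commutes with
conjugation by every self-equivalence of $\widehat K$.
\end{enumerate}
\end{proposition}

Let $W$ be a wedge of $22$ two-spheres, corresponding to a basis $(x_i)$ of $H$.
Then $\pi_3(W)$ is the group $\Gamma(H)$ of symmetric tensors. By Whitehead and
Milnor [Mi], $K\simeq W\cup_\alpha e^4$, where
$\alpha=\sum\alpha_{il}\,x_i\otimes x_l$ is inverse to the intersection form. In
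particular $\pi_3(K)=\Gamma(H)/\Z\alpha$, and every isometry of $H$ is induced
by a self-equivalence of $K$.

The restriction map $\Map(K,K)\to\Map(W,K)$ has fibre $\Omega^4K$ over the
inclusion. We first show that its boundary maps
$$
\partial_n:\pi_n\Map(W,K)\to\pi_{n+3}(K)\qquad(n=1,2)
$$
have finite cokernel (compare [BeM]). Rationally, the attaching map is
$\frac12\sum\alpha_{il}[x_i,x_l]$. A based class in $\pi_n\Map(W,K)$ is a
homomorphism $\beta:H\to\pi_{n+2}(K)$, and it acts on Whitehead products as a
derivation. Hence, modulo torsion,
$$
\partial_n\beta=\pm\sum_{i,l}\alpha_{il}\,[\beta(x_i),x_l].
$$
The matrix $(\alpha_{il})$ is invertible, so the image of $\partial_n\otimes\Q$
contains $[\pi_{n+2}(K),\pi_2(K)]\otimes\Q$. The top cell of a simply connected
closed manifold whose rational cohomology ring needs at least two generators is
rationally inert [HL]. This means here that
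$\pi_*(W)\otimes\Q\to\pi_*(K)\otimes\Q$ is surjective. So $\pi_*(K)\otimes\Q$ is
generated by $\pi_2(K)$ under Whitehead products, and $\partial_n\otimes\Q$ is
surjective.

\medskip\noindent{\it Proof of assertion 1.}
The similitude $\varphi$ defines a map $W\to\widehat K$, unique up to homotopy.
We have $(\varphi\otimes\varphi)\alpha=c\alpha$ with $c\in\Zh^\times$. This is
zero in $\pi_3(\widehat K)$, so the map extends to $K$. Every extension has
degree $c$. It is therefore an isomorphism on cohomology with finite
coefficients, and it induces a self-equivalence of $\widehat K$
[AM, Theorem 4.3].

After composing with such an equivalence, we may count the extensions in the
case $\varphi=\mathrm{id}$. Their homotopy classes are parametrized by
$\operatorname{coker}(\partial_1)\otimes\Zh$, which is finite. For the target
$\widehat K_3$ the extension is unique up to homotopy, since
$\pi_4(\widehat K_3)=0$. \qed

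\medskip\noindent{\it Proof of assertion 2.}
The group $\pi$ is abelian because $\Map(K,K)$ is a monoid. In the fibration
$\Map(K,K_3)\to\Map(K,K_2)$, the base has fundamental group $H^1(K,H)=0$. So
there is a surjection
\begin{equation}
\Hom(H,\pi_3(K))=H^2(K,\pi_3(K))\longrightarrow\pi' .
\end{equation}
It is compatible with self-equivalences of $K$, and its completion is compatible
with those of $\widehat K$. In particular $\pi'$ is finitely generated abelian.

The space $\Omega^4K_3$ is contractible, and $K\to K_3$ is $4$-connected. Hence
$$
\pi'=\pi_1\Map(W,K_3)=\pi_1\Map(W,K).
$$
It follows that $\ker j=\operatorname{coker}\partial_2$ is finite, and that
$\pi$ is finitely generated.

Let $GO$ be the algebraic group of similitudes of $H\otimes\Q$. It is reductive,
and it acts on
$$
R=\Hom(H,\Gamma(H)/\Z\alpha)\otimes\Q .
$$
Let $R_0\subset R_1\subset R$ be the inverse images of $0$ and of
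$j(\pi)\otimes\Q$ under (A.1). Both are stable under $O(H)$, since every
isometry comes from a self-equivalence of $K$. The group $O(H)$ contains
reflections, and by Borel's density theorem it is Zariski dense in the
orthogonal group of $H\otimes\Q$. Scalars act on $R$ by scalars. Therefore $R_0$
and $R_1$ are $GO$-stable, and there is a $GO$-equivariant projector
$$
q:\ \pi'\otimes\Q=R/R_0\longrightarrow R_1/R_0\simeq\pi\otimes\Q .
$$
Choose $m\ge1$ so that $mq$ maps $\pi'$ into $\pi/\tors$, and let $r$ be the
completion of $mq$. Then $rj$ is $m$ times the projection.

By (A.1), a self-equivalence of $\widehat K$ acts on $\pi'\otimes\Q_\ell$
through the element of $GO(\Q_\ell)$ which it induces on $H\otimes\Q_\ell$. The
injection $j:\pi\otimes\Q_\ell\to\pi'\otimes\Q_\ell$ is equivariant. So the
self-equivalence commutes with $q\otimes\Q_\ell$ for every $\ell$. Since
$\widehat\pi/\tors$ embeds into $\prod_\ell\pi\otimes\Q_\ell$, it commutes with
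$r$. \qed

\begin{thebibliography}{HLOY}

\bibitem[AM]{AM} M. Artin, B. Mazur, \textit{Etale homotopy}, LNM {\bf 100} (1969).

\bibitem[An]{An} Y. Andr\'e, \textit{On the Shafarevich and Tate conjectures for
hyperk\"ahler varieties}, Math. Ann. {\bf 305} (1996) 205--248.

\bibitem[BeM]{BeM} A. Berglund, I. Madsen, \textit{Homological stability of
diffeomorphism groups}, Pure Appl. Math. Q. {\bf 9} (2013) 1--48.

\bibitem[BK]{BK} A. K. Bousfield, D. M. Kan, \textit{Homotopy limits, completions
and localizations}, LNM {\bf 304} (1972).

\bibitem[BrM]{BrM} T. Bridgeland, A. Maciocia, \textit{Complex surfaces with
equivalent derived categories}, Math. Z. {\bf 236} (2001) 677--697.

\bibitem[BV]{BV} A. Beauville, C. Voisin, \textit{On the Chow ring of a K3
surface}, J. Algebraic Geom. {\bf 13} (2004) 417--426.

\bibitem[Co]{Co} J. Commelin, \textit{The Mumford--Tate conjecture for products of
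abelian varieties}, Algebr. Geom. {\bf 6} (2019) 650--677.

\bibitem[De]{De} P. Deligne, \textit{Hodge cycles on abelian varieties},
LNM {\bf 900} (1982) 9--100.

\bibitem[HHW]{HHW} P. J. Haine, T. Holzschuh, S. Wolf, \textit{The fundamental
fiber sequence in \'etale homotopy theory}, Int. Math. Res. Not. (2024).

\bibitem[HL]{HL} S. Halperin, J.-M. Lemaire, \textit{Suites inertes dans les
alg\`ebres de Lie gradu\'ees}, Math. Scand. {\bf 61} (1987) 39--67.

\bibitem[HLOY]{HLOY} S. Hosono, B. H. Lian, K. Oguiso, S.-T. Yau, \textit{Kummer
structures on a K3 surface -- An old question of T. Shioda}, Duke Math. J.
{\bf 120} (2003) 635--647.

\bibitem[Ja]{Ja} U. Jannsen, \textit{Continuous \'etale cohomology}, Math. Ann.
{\bf 280} (1988) 207--245.

\bibitem[Kn]{Kn} M. Kneser, \textit{Quadratische Formen}, Springer (2002).

\bibitem[Lu]{Lu} J. Lurie, \textit{Spectral algebraic geometry}, manuscript (2018).

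\bibitem[Mi]{Mi} J. Milnor, \textit{On simply connected 4-manifolds}, Symposium
Internacional de Topolog\'{\i}a Algebraica, Mexico City (1958) 122--128.

\bibitem[Mo]{Mo} D. Morrison, \textit{On K3 surfaces with large Picard number},
Invent. Math. {\bf 75} (1984) 105--121.

\bibitem[MP]{MP} D. Maulik, B. Poonen, \textit{N\'eron--Severi groups under
specialization}, Duke Math. J. {\bf 161} (2012) 2167--2206.

\bibitem[Mu]{Mu} S. Mukai, \textit{On the moduli space of bundles on K3 surfaces
I}, in Vector bundles on algebraic varieties, Oxford Univ. Press (1987) 341--413.

\bibitem[Mz]{Mz} S. Mochizuki, \textit{The local pro-$p$ anabelian geometry of
curves}, Invent. Math. {\bf 138} (1999) 319--423.

\bibitem[Ni]{Ni} V. V. Nikulin, \textit{Integral symmetric bilinear forms and some
of their geometric applications}, Math. USSR Izv. {\bf 14} (1980) 103--167.

\bibitem[Og]{Og} K. Oguiso, \textit{K3 surfaces via almost-primes}, Math. Res.
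Lett. {\bf 9} (2002) 47--63.

\bibitem[Or]{Or} D. Orlov, \textit{Equivalences of derived categories and K3
surfaces}, J. Math. Sci. {\bf 84} (1997) 1361--1381.

\bibitem[PS]{PS} I. I. Piatetski-Shapiro, I. R. Shafarevich, \textit{A Torelli
theorem for algebraic surfaces of type K3}, Math. USSR Izv. {\bf 5} (1971) 547--588.

\bibitem[Qu]{Qu} G. Quick, \textit{Continuous group actions on profinite spaces},
J. Pure Appl. Algebra {\bf 215} (2011) 1024--1039.

\bibitem[Se]{Se} J.-P. Serre, \textit{Galois cohomology}, Springer (1997).

\bibitem[SI]{SI} T. Shioda, H. Inose, \textit{On singular K3 surfaces}, in Complex
analysis and algebraic geometry, Iwanami Shoten (1977) 119--136.

\bibitem[SS]{SS} A. Schmidt, J. Stix, \textit{Anabelian geometry with \'etale
homotopy types}, Ann. of Math. {\bf 184} (2016) 817--868.

\bibitem[Ta]{Ta} A. Tamagawa, \textit{The Grothendieck conjecture for affine
curves}, Compositio Math. {\bf 109} (1997) 135--194.

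\bibitem[Vo]{Vo} C. Voisin, \textit{Chow rings and decomposition theorems for
families of K3 surfaces and Calabi--Yau hypersurfaces}, Geom. Topol. {\bf 16}
(2012) 433--473.

\bibitem[Wa]{Wa} Q. Wang, \textit{A note on Hodge theoretic anabelian geometry},
arXiv:2603.05968.

\bibitem[Za1]{Za1} Yu. G. Zarhin, \textit{Hodge groups of K3 surfaces}, J. Reine
Angew. Math. {\bf 341} (1983) 193--220.

\bibitem[Za2]{Za2} Yu. G. Zarhin, \textit{Almost isomorphic abelian varieties},
Eur. J. Math. {\bf 3} (2017) 22--33.

\end{thebibliography}
\end{document}
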